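\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\Qua{\mathcal{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[The singular set in the nonlinear obstacle problem]{A short proof of the fine regularity of the singular set in the nonlinear obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Savin and Yu on the singular set in the fully nonlinear obstacle problem: outside a relatively open set of lower dimension, each stratum is locally covered by a $C^{1,1-}$ manifold. All strata are treated by one compactness argument, and the exceptional points are those at which the negative part of the Hessian decays slowly. The uniqueness of blow-ups is proved along the way.
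\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of Savin-Yu \cite{SY2}. It concerns the \textit{nonlinear obstacle problem}
\begin{equation}\label{OP}
F(D^2u)=\chi_{\{u>0\}},\qquad u\ge0,
\end{equation}
in a domain of $\R^d$, $d\ge2$, where $F$ is convex, uniformly elliptic and of class $C^{1,\alpha}$.

By the work of Caffarelli \cite{C1,C2} for the Laplacian, and of Lee \cite{L} for \eqref{OP}, the free boundary $\partial\{u>0\}$ consists of a regular part, which is a hypersurface, and a \textit{singular set} $\Sigma$, where the blow-ups of $u$ are quadratic polynomials. Once the blow-up $\frac12y\cdot A_xy$ at $x\in\Sigma$ is known to be unique, one can define the \textit{strata}
$$\Sigma^k=\{x\in\Sigma:\ \dim\ker A_x=k\},\qquad 0\le k\le d-1.$$

For the Laplacian, Caffarelli \cite{C2} placed $\Sigma^k$ locally in a $k$-dimensional $C^1$ manifold. Rates of convergence were found by Weiss \cite{W} in the plane and by Colombo-Spolaor-Velichkov \cite{CSV} in general. Figalli-Serra \cite{FSe} then showed that the manifold can be taken $C^{1,1}$ after a lower dimensional set of \textit{anomalous} points is removed. All these works rest on monotonicity formulae, which are not available for \eqref{OP}. Savin and Yu replaced them by an iteration scheme. They obtained the uniqueness of blow-ups in \cite{SY1}, and the analogue of the Figalli-Serra decomposition in \cite{SY2}.

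We prove both results, in the following form.

\begin{thm}\label{Main}
Let $u$ solve \eqref{OP}, with $F$ as in Section \ref{SecF}. Then the blow-up at each singular point is unique, and $\Sigma$ is a disjoint union $\Sigma_g\cup\Sigma_a$ with $\Sigma_a$ relatively open. The set $\Sigma^k_g=\Sigma^k\cap\Sigma_g$ is locally covered by a $k$-dimensional $C^{1,1-}$ manifold, and the set $\Sigma^k_a=\Sigma^k\cap\Sigma_a$ satisfies:

a) if $k\le d-2$, its Hausdorff dimension is at most $k-1$; moreover $\Sigma^0_a=\emptyset$, and the points of $\Sigma_a^1$ are isolated in $\Sigma$;

b) if $k=d-1$, it is empty.
\end{thm}

Here $C^{1,1-}$ means $C^{1,\beta}$ for every $\beta<1$. Part b) is stated in \cite{SY2} with the weaker conclusion that $\Sigma_a^{d-1}$ has dimension at most $d-3$, and is finite if $d=3$. The improvement comes from the later observation of Franceschini-Savin \cite{FrS} that the thin obstacle problem has no frequency in $(2,3)$. We include the short computation.

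The frequency gap of \cite{FrS} can also be inserted into \cite{SY2}, where it removes the need for the dimension bound of Focardi-Spadaro \cite{FoS}. The two iteration lemmas, one for the top stratum and one for the others, would remain. So would the barriers and the propagation of monotonicity and convexity on which they rely. Our proof uses none of these. It has two main points.

First, we normalize the error at a scale $r$ by a quantity $E$ which controls \textit{all} scales, the smaller ones as well as the larger ones. The limit of the normalized errors then vanishes to second order at the origin by construction. Ruling out lower order terms is what the barriers and the cones of monotonicity are needed for in \cite{SY1,SY2}. Our limit also grows less than cubically, so by a Liouville theorem it is a quadratic polynomial, whatever the stratum.

Second, we keep track of the \textit{defect of convexity}
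$$\omega(x,r)=\|(D^2u)^-\|_{L^\infty(B_r(x))}.$$
The first point gives $\omega(x,r)-\omega(x,r/2)=o(E)$. An elementary recursion then shows that either $\omega(x,r)\le Cr^\beta$ or $\omega(x,r/2)/\omega(x,r)\to1$. This is the decomposition into good and anomalous points.

Several ingredients are borrowed. Blow-up arguments which combine a weighted supremum over scales with a Liouville theorem go back to Simon \cite{Si}; see also Serra \cite{Se}. The bound for $(D^2u)^-$ by the local maximum principle, the two limiting problems, and the Lipschitz bound in codimension one are from \cite{SY1,SY2}. The comparison which gives uniqueness at anomalous points is taken from Step 6 in the proof of \cite[Lemma 3.1]{SY2}. The geometric reason for the dimension bound is the same as in \cite{FSe,SY2}. We reprove what we use from these papers. We do not recover the logarithmic modulus of continuity of \cite{SY1}, which is not part of Theorem \ref{Main}.

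Section 2 contains the background and the basic estimate for $\omega$. The Liouville theorem is proved in Section 3, and the approximation by quadratic polynomials in Section 4. In Section 5 we establish the dichotomy and the uniqueness of blow-ups. Theorem \ref{Main} follows in Section 6.

\section{Preliminaries}

\subsection{The operator $F$}\label{SecF}
For a symmetric matrix $A$, we write $|A|$ for its operator norm, $A=A^+-A^-$ for its decomposition into positive and negative parts, and $\lambda_1(A)\ge\dots\ge\lambda_d(A)$ for its eigenvalues. We set $p_A(y)=\frac12y\cdot Ay$.

As in \cite{SY2}, we assume that $F$ is convex and of class $C^{1,\alpha_F}$ for some $\alpha_F\in(0,1)$, that $F(0)=0$, and that
$$\Lambda^{-1}|P|\le F(M+P)-F(M)\le\Lambda|P|\qquad\text{whenever }P\ge0.$$
A solution of \eqref{OP} is a continuous function $u\ge0$ with $F(D^2u)\le1$, and with equality in $\{u>0\}$, in the viscosity sense. Locally uniform limits of solutions are solutions. The polynomial solutions that we need form the compact set
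$$\Qua=\{p_A:\ A\ge0,\ F(A)=1\}.$$

We use the standard theory of uniformly elliptic equations \cite{CC,GT}, and record two facts from it.

The first is the local maximum principle \cite[Theorem 4.8]{CC}. If $w\in C^{1,1}(B_{3/2})$ satisfies $\sum a_{ij}w_{ij}\ge0$ a.e.\ in $\{w>0\}$, with measurable uniformly elliptic coefficients, then
\begin{equation}\label{LMP}
\sup_{B_1}w\le C\|w^+\|_{L^{1/2}(B_{3/2})}.
\end{equation}

For the second, let $F(D^2h)=F(D^2\tilde h)=1$ in $B_{1/4}$. By the Evans-Krylov theorem, $h-\tilde h$ solves a linear equation with locally H\"older coefficients. Schauder estimates give
\begin{equation}\label{Diff}
|D^2h(0)-D^2\tilde h(0)|\le C\|h-\tilde h\|_{L^\infty(B_{1/4})},
\end{equation}
where $C$ depends on $d$, $F$ and a bound for $|h|+|\tilde h|$.

\subsection{The free boundary}
Let $u_{x,r}(y)=r^{-2}u(x+ry)$. The only result on \eqref{OP} that we take for granted is the following.

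\begin{thm}[Lee \cite{L}]\label{Lee}
A solution $u$ is of class $C^{1,1}_{loc}$ and satisfies \eqref{OP} a.e. If $x\in\partial\{u>0\}$, then every subsequential limit of $u_{x,r}$ as $r\to0$ either belongs to $\Qua$ or is a half-quadratic $\frac c2[(y\cdot\xi)^+]^2$, with $|\xi|=1$ and $F(c\,\xi\otimes\xi)=1$. The set $\Sigma$ of free boundary points at which all limits belong to $\Qua$ is relatively closed.
\end{thm}

Define $L_Aw=\sum F_{ij}(A)w_{ij}$ and $L_uw=\sum F_{ij}(D^2u)w_{ij}$. Since $F$ lies above its tangent planes, we have
\begin{align}
L_A(u-p_A)&\le0\quad\text{a.e.},&&\text{if }F(A)=1,\label{LA}\\
L_u(\varphi-u)&\le0\quad\text{a.e.\ in }\{u>0\},&&\text{if }\varphi\in C^{1,1}_{loc}\text{ and }F(D^2\varphi)\le1.\label{Lu}
\end{align}
For a unit vector $\xi$, let $D^t_{\xi\xi}u=t^{-2}[u(\cdot+t\xi)+u(\cdot-t\xi)-2u]$. Taking $\varphi=u(\cdot\pm t\xi)$ in \eqref{Lu}, we find
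\begin{equation}\label{Second}
L_u(D^t_{\xi\xi}u)\le0\quad\text{a.e.\ in }\{u>0\},\qquad\text{while}\quad D^t_{\xi\xi}u\ge0\quad\text{on }\{u=0\}.
\end{equation}
As $t\to0$, $D^t_{\xi\xi}u\to u_{\xi\xi}$ a.e.\ and locally boundedly.

Theorem \ref{Main} is local, so from now on $u$ is a fixed solution in $B_4$ with bounded Hessian. The points $x$ belong to $\Sigma\cap\overline{B_1}$, and \textit{the radii $r,s$ belong to $\{1,\frac12,\frac14,\dots\}$}. Constants may depend on $d$, $F$, $u$ and an exponent $\beta$ fixed later, but not on $x$ or $r$.

\subsection{The defect of convexity}
We work with the two bounded quantities
$$\omega(x,r)=\|(D^2u)^-\|_{L^\infty(B_r(x))},\qquad\eps(x,r)=\min_{p\in\Qua}\|u_{x,r}-p\|_{L^\infty(B_1)}.$$
Note that $\omega$ is monotone with respect to inclusion of balls. The next lemma estimates both quantities from an approximation in $L^1$ by a polynomial which need not be convex.

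\begin{lem}\label{Basic}
Let $F(A)=1$ and $\eta=\|u_{x,r}-p_A\|_{L^1(B_2)}$. Then
\begin{gather}
|A^-|-C\eta\le\omega(x,r/2)\le\omega(x,r)\le|A^-|+C\eta,\label{B1}\\
\eps(x,r)\le C(|A^-|+\eta).\label{B2}
\end{gather}
In particular, for $r\le\frac12$,
\begin{equation}\label{B3}
\omega(x,r)\le C\eps(x,2r).
\end{equation}
\end{lem}

\begin{proof}
We write $u$ for $u_{x,r}$, and set $w=u-p_A$. Testing \eqref{LA} against a cutoff function gives $\|L_Aw\|_{L^1(B_{7/4})}\le C\eta$. Since $L_A$ has constant coefficients, the weak $(1,1)$ Calder\'on-Zygmund estimate bounds $D^2w$ in weak $L^1(B_{3/2})$ by $C\eta$. Hence
\begin{equation}\label{CZ}
\|D^2w\|_{L^{1/2}(B_{3/2})}\le C\eta.
\end{equation}
The first inequality in \eqref{B1} follows, because $|A^-|\le|(D^2u)^-|+|D^2w|$ a.e.

By \eqref{Second}, the function $g=-D^t_{\xi\xi}u-|A^-|$ satisfies $L_ug\ge0$ in $\{g>0\}$. We apply \eqref{LMP} to $g$ and let $t\to0$. The limit of $g^+$ is at most $|D^2w|$, so \eqref{CZ} gives $-u_{\xi\xi}\le|A^-|+C\eta$ a.e.\ in $B_1$. This completes \eqref{B1}.

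Next, $1\le F(A^+)\le1+\Lambda|A^-|$. Thus $F(\theta A^+)=1$ for some $\theta\in(0,1]$, and $|\theta A^+-A|\le C|A^-|$ by ellipticity. The polynomial $p=p_{\theta A^+}\in\Qua$ satisfies $\|u-p\|_{L^1(B_2)}\le C(|A^-|+\eta)$. Now \eqref{LMP} applies to $p-u$ by \eqref{LA}. It applies to $u-p$ by \eqref{Lu}, since $\{u>p\}\subset\{u>0\}$. This proves \eqref{B2}.

For \eqref{B3}, let $p_A$ be a minimizer in the definition of $\eps(x,2r)$ and use \eqref{B1}.
\end{proof}

The following fact also belongs to the theory of Caffarelli and Lee (see \cite[Section 2.2]{SY1}). For completeness we derive it from Theorem \ref{Lee}.

\begin{lem}\label{Unif}
As $r\to0$, $\eps(x,r)\to0$ uniformly for $x\in\Sigma\cap\overline{B_1}$.
\end{lem}

\begin{proof}
The convergence holds at each point by the definition of $\Sigma$. Then $\omega(x,r)\to0$ by \eqref{B3}, and this convergence is uniform because $\omega$ is monotone and $\Sigma\cap\overline{B_1}$ is compact.

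Suppose that $\eps(x_j,r_j)\ge\delta$ with $r_j\to0$ and $0<\delta<\frac1{4\Lambda}$. We may take $r_j$ to be the smallest such radius at $x_j$. A subsequence of $u_{x_j,r_j}$ converges to a convex global solution $U\le C|y|^2$, for which $\eps_U(0,1)\ge\delta\ge\eps_U(0,r)$ when $r<1$. If $\{U=0\}$ is a null set, then $F(D^2U)=1$ in $\R^d$. The Evans-Krylov estimate on large balls gives $U\in\Qua$, a contradiction. Otherwise the convex set $\{U=0\}$ has interior points, so the blow-ups of $U$ at $0$ vanish on an open cone. By Theorem \ref{Lee} they are zero or half-quadratics. These are at distance at least $\frac1{4\Lambda}$ from $\Qua$ in $L^\infty(B_1)$, again a contradiction.
\end{proof}

\section{A Liouville theorem for the thin obstacle problem}

In this section $v$ is a locally Lipschitz solution of the thin obstacle problem
\begin{equation}\label{Thin}
\begin{cases}
\Delta v\le0&\text{in }\R^d,\\
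\Delta v=0&\text{in }\{y_1\ne0\}\cup\{v>0\},\\
v\ge0&\text{on }\{y_1=0\}.
\end{cases}
\end{equation}
We recall the basic facts for solutions $v\not\equiv0$ which are even in $y_1$; see \cite{ACS} or \cite[Chapter 9]{PSU}. They satisfy local $C^{1,1/2}$ estimates in $\{y_1\ge0\}$, and their one-sided derivative satisfies $\partial_1v\le0$ on $\{y_1=0\}$. For $R>0$, let $H(R)$ be the average of $v^2$ on $\partial B_R$. Almgren's frequency
$$N(R)=\frac{R\int_{B_R}|\nabla v|^2}{\int_{\partial B_R}v^2}=\frac{RH'(R)}{2H(R)}$$
is nondecreasing, and $N\equiv\kappa$ if and only if $v$ is $\kappa$-homogeneous.

\begin{prop}\label{Liouville}
Let $0<\beta<1$. Suppose that $v$ is harmonic in $\R^d$ or solves \eqref{Thin}, and that
\begin{equation}\label{Growth}
|v(y)|\le C|y|^2\left(|y|^\beta+\big|\log|y|\big|\right).
\end{equation}
Then $v$ is a harmonic homogeneous quadratic polynomial, possibly zero.
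\end{prop}

\begin{proof}
This is clear if $v$ is harmonic. If $v$ solves \eqref{Thin}, its odd part in $y_1$ is harmonic by reflection, and its even part solves \eqref{Thin}. So we may assume that $v$ is even and $v\not\equiv0$.

\medskip
\textit{Step 1: An even $\kappa$-homogeneous solution $V\not\equiv0$ with $2\le\kappa<3$ is harmonic, and $\kappa=2$.}

This is due to \cite{GP} for $\kappa=2$ and to \cite{FrS} for $\kappa>2$. We follow \cite{FrS}, with an explicit formula for the test function. For $y=(y_1,y')$ with $y_1\ge0$, let
$$\varphi(y)=\int_{\mathbb S^{d-2}}\operatorname{Re}\,(y_1+i\,y'\cdot\theta)^\kappa\,d\theta.$$
This function is $\kappa$-homogeneous, harmonic in $\{y_1>0\}$, and $C^1$ up to the boundary. On $\{y_1=0\}\setminus\{0\}$ we have, with $c_1,c_2>0$,
$$\varphi=c_1|y'|^\kappa\cos\tfrac{\kappa\pi}2<0,\qquad\partial_1\varphi=c_2|y'|^{\kappa-1}\cos\tfrac{(\kappa-1)\pi}2\le0.$$
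Apply Green's formula in $B_1\cap\{y_1>0\}$. The terms on the sphere cancel by homogeneity, and we are left with
$$\int_{B_1\cap\{y_1=0\}}\big(V\,\partial_1\varphi+|\varphi|\,\partial_1V\big)=0.$$
Both terms are nonpositive, so $\partial_1V=0$ on $\{y_1=0\}$. Hence $V$ is harmonic in $\R^d$, and $\kappa$ is an integer.

\medskip
\textit{Step 2: $v$ is $2$-homogeneous.}

The monotonicity of $N=RH'/2H$ and \eqref{Growth} imply
$$2\le N(0+)\le N(\infty)\le2+\beta.$$
Along a sequence $R\to\infty$, the functions $H(R)^{-1/2}v(R\,\cdot)$ converge in $C^1_{loc}(\{y_1\ge0\})$ to a nonzero solution with constant frequency $N(\infty)$. Step 1 gives $N(\infty)=2$, and therefore $N\equiv2$. We conclude by applying Step 1 to $v$.
\end{proof}

\section{Quadratic approximation at singular points}

Fix $\beta\in(0,1)$. The error by which we normalize is
$$E(x,r)=\sup_s\,\min\{1,(r/s)^\beta\}\,\eps(x,s).$$
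By Lemma \ref{Unif}, $E(x,r)\to0$ uniformly as $r\to0$. The main lemma of the paper states that $u$ is a quadratic polynomial up to an error $o(E)$.

\begin{lem}\label{Approx}
Given $\delta>0$, there is $r_\delta>0$ with the following property. If $x\in\Sigma\cap\overline{B_1}$, $r\le r_\delta$ and $E=E(x,r)$, then there is a matrix $A$ with
$$F(A)=1,\qquad\|u_{x,r}-p_A\|_{L^1(B_2)}\le\delta E,$$
which satisfies at least one of the inequalities
\begin{equation}\label{Alt}
|A^-|\le\delta E,\qquad\lambda_2(A)\ge E/\delta.
\end{equation}
\end{lem}

The additional information \eqref{Alt} will be used only for part b) of Theorem \ref{Main}.

\begin{proof}
Suppose that the conclusion fails for some $\delta$ at points $x_j$ and radii $r_j\to0$. Let $u_j=u_{x_j,r_j}$ and $E_j=E(x_j,r_j)\to0$. We have $E_j>0$, since otherwise $u_j$ agrees in $B_2$ with an element of $\Qua$. We pass to subsequences without further mention.

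\medskip
\textit{Step 1: The normalized error.}

Fix $j$. For each $R\in2^{\mathbb Z}$ with $R\le1/r_j$, the definition of $E_j$ gives $P_R\in\Qua$ with
$$|u_j-P_R|\le E_j\max\{1,R^\beta\}R^2\quad\text{in }B_R.$$
Then $|D^2P_R-D^2P_{R/2}|\le CE_j\max\{1,R^\beta\}$. Let $p_j=P_1$. Summing over the scales between $1$ and $|y|$, we find that
$$v_j=\frac{u_j-p_j}{E_j}$$
satisfies \eqref{Growth} in $B_{1/r_j}$, with $C$ independent of $j$. Moreover, by \eqref{B3},
\begin{equation}\label{Semi}
D^2u_j\ge-C_RE_j\,I\quad\text{in }B_R,
\end{equation}
for each fixed $R$ and all large $j$. We may assume that one of two cases occurs.

\textit{Case 1:} $\lambda_2(D^2p_j)/E_j$ is bounded. By ellipticity, $D^2p_j$ is within $CE_j$ of a matrix of rank one on which $F=1$. We replace $p_j$ by the corresponding element of $\Qua$. This preserves \eqref{Growth}.

\textit{Case 2:} $\lambda_2(D^2p_j)/E_j\to\infty$.

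In Steps 2 and 3 we use linear coordinates, depending on $j$, in which
$$L_{D^2p_j}=\Delta,\qquad p_j=\tfrac12\sum_ia_{j,i}\,y_i^2,\qquad a_{j,1}\ge\dots\ge a_{j,d}\ge0.$$
The changes of variables and their inverses are uniformly bounded. So \eqref{Growth} and \eqref{Semi} persist, and $a_{j,i}$ is comparable to the $i$-th eigenvalue of the original Hessian of $p_j$. By \eqref{LA}, $\Delta v_j\le0$. In $\{u_j>0\}$, the function $v_j$ solves
$$G_j(D^2v_j)=0,\qquad G_j(M)=\frac{F(D^2p_j+E_jM)-1}{E_j}.$$
The operators $G_j$ are uniformly elliptic, and $G_j(M)\to\operatorname{tr}M$ locally uniformly because $F\in C^1$. The interior H\"older estimate and the stability of viscosity solutions give:

\smallskip
\noindent $(*)$ on an open set where $u_j>0$ for all large $j$, a subsequence of $v_j$ converges locally uniformly to a harmonic function.

\medskip
\textit{Step 2: In Case 1, $v_j$ converges locally uniformly to a solution $v$ of \eqref{Thin}.}

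Here $p_j=\frac12a_{j,1}y_1^2$ with $a_{j,1}\ge c>0$. By \eqref{Semi}, $\partial_{ii}v_j\ge-C_R$ in $B_R$ for $i\ge2$. Then $\Delta v_j\le0$ gives $\partial_{11}v_j\le C_R$. As the $v_j$ are locally bounded, these one-sided bounds make them locally uniformly Lipschitz. So $v_j\to v$ locally uniformly, with $\Delta v\le0$. On $\{y_1=0\}$ we have $v_j=u_j/E_j\ge0$. Near a point where $y_1\ne0$ or $v>0$, we have $u_j=p_j+E_jv_j>0$ for large $j$, and $v$ is harmonic there by $(*)$.

\medskip
\textit{Step 3: In Case 2, $v_j$ converges in $L^1_{loc}$ to a harmonic function $v$.}

In $B_R$ we have $u_j\ge\frac12a_{j,2}(y_1^2+y_2^2)-C_RE_j$, and $a_{j,2}/E_j\to\infty$. By $(*)$, $v_j$ converges to a harmonic function $v$ outside $\{y_1=y_2=0\}$. Since the $v_j$ are locally bounded, the convergence holds in $L^1_{loc}(\R^d)$. A subspace of codimension two is removable for bounded harmonic functions, so $v$ is harmonic in $\R^d$.

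\medskip
\textit{Step 4: Conclusion.}

In both cases $v$ is a harmonic homogeneous quadratic polynomial, by Proposition \ref{Liouville}. Back in the original coordinates, this gives a bounded sequence of matrices $M_j$ with
$$L_{D^2p_j}(p_{M_j})=0,\qquad v_j-p_{M_j}\to0\quad\text{in }L^1(B_2).$$
Hence $F(D^2p_j+E_jM_j)=1+o(E_j)$, and we can choose $t_j=o(E_j)$ such that
$$A_j=D^2p_j+E_jM_j+t_jI$$
satisfies $F(A_j)=1$. Then $\|u_j-p_{A_j}\|_{L^1(B_2)}=o(E_j)$. In Case 1 this holds in $L^\infty(B_2)$ as well, so $u_j\ge0$ implies $|A_j^-|=o(E_j)$. In Case 2, $\lambda_2(A_j)/E_j\to\infty$. Thus the conclusion holds for large $j$, a contradiction.
\end{proof}

\section{Good and anomalous points}

\begin{defi}\label{Anom}
A point $x\in\Sigma$ is \textit{anomalous}, $x\in\Sigma_a$, if $\omega(x,r)>0$ for all $r$ and
$$\lim_{r\to0}\frac{\omega(x,r/2)}{\omega(x,r)}=1.$$
The remaining singular points are \textit{good}, and they form the set $\Sigma_g$.
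\end{defi}

Since $\omega$ is monotone, it makes no difference whether the limit is taken over dyadic radii or over all radii. At an anomalous point,
\begin{equation}\label{Slow}
\omega(x,r)\ge r^\alpha\quad\text{for every $\alpha>0$ and all sufficiently small $r$.}
\end{equation}

We show that $E$ is controlled by the following quantity, which involves only $\omega$:
$$W(x,r)=\max\Big\{r^\beta,\ \max_{s\ge r}\,(r/s)^\beta\omega(x,s)\Big\}.$$

\begin{lem}[Dichotomy]\label{Dich}
We have $E(x,r)\le CW(x,r)$. Moreover,
\begin{enumerate}
\item if $x\in\Sigma_g$, then $W(x,r)\le Cr^\beta$ for all $r$;
\item if $x\in\Sigma_a$, then $W(x,r)=\omega(x,r)$ for all sufficiently small $r$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit $x$ from the notation. Lemmas \ref{Basic} and \ref{Approx} give, for $r\le r_\delta$,
\begin{equation}\label{Two}
\eps(r)\le C_0\,\omega(r)+C_0\delta E(r),\qquad\omega(r)-\omega(r/2)\le C_0\delta E(r),
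\end{equation}
with $C_0$ independent of $\delta$.

Let $m(r,s)=\min\{1,(r/s)^\beta\}$. We have $m(r,s)\omega(s)\le W(r)$ since $\omega$ is monotone, and $m(r,s)E(s)\le E(r)$ since $m(r,s)m(s,s')\le m(r,s')$. Take $\delta=1/(2C_0)$. For $s\le r_\delta$, the first inequality in \eqref{Two} gives
$$m(r,s)\eps(s)\le C_0W(r)+\tfrac12E(r).$$
For $s>r_\delta$ we simply have $m(r,s)\eps(s)\le Cr^\beta\le CW(r)$. Taking the supremum over $s$, we obtain $E\le CW$.

The second inequality in \eqref{Two} now reads
\begin{equation}\label{Drop}
\omega(r)-\omega(r/2)\le\sigma(r)W(r),
\end{equation}
where $\sigma$ is independent of $x$ and $\sigma(r)\to0$. Fix a radius $r_1$ such that $\sigma(r)\le1-2^{-\beta}$ for $r\le r_1$, and observe that
\begin{equation}\label{Rec}
W(r/2)=\max\{\omega(r/2),\,2^{-\beta}W(r)\}.
\end{equation}

Suppose that $W(r)=\omega(r)$ for some $r\le r_1$. Then $\omega(r/2)\ge2^{-\beta}W(r)$ by \eqref{Drop}, and $W(r/2)=\omega(r/2)$ by \eqref{Rec}. So the equality persists at all smaller radii, and \eqref{Drop} shows that $x\in\Sigma_a$.

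Otherwise \eqref{Rec} gives $W(r/2)=2^{-\beta}W(r)$ for all $r\le r_1$. Then $\omega(r)\le W(r)\le Cr^\beta$, and $x\in\Sigma_g$ by \eqref{Slow}.
\end{proof}

Next we prove that the blow-up is unique. At an anomalous point the errors $\eps(x,r)$ need not be summable. As in \cite{SY1,SY2}, we bound the change of the approximating polynomial by the decrease of $\omega$ instead.

\begin{lem}[Uniqueness of blow-ups]\label{Uniq}
For each $x$ there is $p_{A_x}\in\Qua$ such that
$$\|u_{x,r}-p_{A_x}\|_{L^\infty(B_1)}\le\begin{cases}Cr^\beta&\text{for all $r$, if }x\in\Sigma_g,\\ C\omega(x,r)&\text{for all small $r$, if }x\in\Sigma_a.\end{cases}$$
\end{lem}

\begin{proof}
We omit $x$ again. Let $q_r\in\Qua$ be a minimizer in the definition of $\eps(r)$. If $x\in\Sigma_g$, then $\eps(r)\le Cr^\beta$ by Lemma \ref{Dich}. So $|D^2q_r-D^2q_{r/2}|\le Cr^\beta$, and the claim follows by summation.

Let $x\in\Sigma_a$ and let $r$ be small, so that $\eps(r)\le C\omega(r)$ by Lemma \ref{Dich}. Define $h_r$ by
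$$F(D^2h_r)=1\quad\text{in }B_1,\qquad h_r=u_r\quad\text{on }\partial B_1.$$
The comparison principle gives $h_r\le u_r$ and $|h_r-q_r|\le\eps(r)$. Together with \eqref{Diff}, this yields
\begin{equation}\label{hq}
0\le u_r-h_r\le C_1\omega(2r),\qquad|D^2h_r(0)-D^2q_r|\le C\omega(r).
\end{equation}

\textit{Step 1: $m_r:=\inf_{B_{1/4}}(u_r-h_r)\le C_1[\omega(2r)-\omega(r/4)]$.}

For $0<t<1$ and $|\xi|=1$, consider
$$\phi=D^t_{\xi\xi}u_r+\omega(2r)-C_1^{-1}(u_r-h_r).$$
By \eqref{Lu} and \eqref{Second}, $L_{u_r}\phi\le0$ a.e.\ in $B_1\cap\{u_r>0\}$. We have $\phi\ge0$ on $\partial B_1$ by the definition of $\omega(2r)$, and on $B_1\cap\{u_r=0\}$ by \eqref{Second} and \eqref{hq}. The maximum principle gives $\phi\ge0$ in $B_1$. Letting $t\to0$, we obtain
$$D^2u_r\ge-\big(\omega(2r)-m_r/C_1\big)I\quad\text{in }B_{1/4}.$$
Since $\omega(r/4)>0$, this means that $\omega(r/4)\le\omega(2r)-m_r/C_1$.

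\medskip
\textit{Step 2: $|D^2h_{r/2}(0)-D^2h_r(0)|\le Cm_r$.}

The function $\tilde h(y)=\frac14h_{r/2}(2y)$ solves $F(D^2\tilde h)=1$ in $B_{1/2}$ and equals $u_r$ on $\partial B_{1/2}$. Hence $h_r\le\tilde h\le u_r$ in $B_{1/2}$. The Harnack inequality gives $0\le\tilde h-h_r\le Cm_r$ in $B_{1/4}$, and \eqref{Diff} proves the claim.

\medskip
The bounds in Step 1 telescope over the radii $r,r/2,\dots$. Therefore $D^2h_r(0)$ converges to a matrix $A_x$, and $|D^2h_r(0)-A_x|\le C\omega(2r)\le C\omega(r)$. By \eqref{hq}, $|D^2q_r-A_x|\le C\omega(r)$, and the lemma follows.
\end{proof}

\begin{rem}
If $x\in\Sigma_a$, then \eqref{B3} and \eqref{Slow} give $\eps(x,r)\ge r^\alpha$ for every $\alpha>0$ and all small $r$. If $x\in\Sigma_g$, then $u$ is pointwise $C^{2,\beta}$ at $x$ for every $\beta<1$. So Definition \ref{Anom} produces the same decomposition as \cite{SY2}.
\end{rem}

\section{Proof of Theorem \ref{Main}}

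The uniqueness of blow-ups is contained in Lemma \ref{Uniq}. The exponent $\beta\in(0,1)$ was arbitrary, and neither $\Sigma_g$ nor $A_x$ depends on it. In Steps 2 and 3 the point under study is placed at the origin.

\medskip
\textit{Step 1: $\Sigma_a$ is open in $\Sigma$.}

Let $x_j\in\Sigma_g$ converge to $x\in\Sigma\cap B_1$. For $r\le\frac12$ and large $j$, Lemma \ref{Dich} gives $\omega(x,r)\le\omega(x_j,2r)\le Cr^\beta$. By \eqref{Slow}, $x\in\Sigma_g$.

\medskip
\textit{Step 2: Near $0\in\Sigma_g^k$, the set $\Sigma_g$ lies in a $k$-dimensional $C^{1,1-}$ manifold.}

Let $x,y$ belong to the compact set $S=\Sigma_g\cap\overline{B_{1/4}}$, and choose $r$ with $2|x-y|\le r<4|x-y|$. By Lemma \ref{Uniq}, the polynomial $p_{A_x}(\cdot-x)-p_{A_y}(\cdot-y)$ is bounded by $Cr^{2+\beta}$ in $B_{r/2}(y)$. Its first and second derivatives at $y$ therefore satisfy
$$|A_x(y-x)|\le C|x-y|^{1+\beta},\qquad|A_x-A_y|\le C|x-y|^\beta.$$
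These are the hypotheses of Whitney's extension theorem \cite[Chapter VI, Theorem 4]{St} for a map $\Phi\in C^{1,\beta}(\R^d;\R^d)$ with $\Phi(x)=0$ and $D\Phi(x)=A_x$ on $S$. The extension operator is the same for all $\beta\in(0,1)$, so $\Phi\in C^{1,1-}$. Let $\pi$ be the orthogonal projection onto the range of $A_0$, which has dimension $d-k$. By the implicit function theorem, $\{\pi\circ\Phi=0\}$ is the required manifold near $0$.

\medskip
\textit{Step 3: If $0\in\Sigma^k_a$, then $1\le k\le d-2$, and there are subspaces $V_r$ of dimension $k-1$ such that}
\begin{equation}\label{Flat}
\sup_{y\in\Sigma\cap B_r}\operatorname{dist}(y,V_r)=o(r)\quad\text{as }r\to0.
\end{equation}

Write $\omega(r)=\omega(0,r)$, and let $r$ be small. For $y\in\Sigma\cap B_r$ we have $\omega(y,s)\le\omega(0,2s)$ when $r\le s\le\frac12$. Hence, by Lemma \ref{Dich},
$$E(y,r)\le CW(y,r)\le CW(0,r)=C\omega(r).$$
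We apply Lemma \ref{Approx} with $\delta=\delta(r)$ tending to $0$ slowly, and obtain matrices $A(y,r)$ with
\begin{equation}\label{Near}
\|u_{y,r}-p_{A(y,r)}\|_{L^1(B_2)}=o(\omega(r)),\quad\text{uniformly in }y\in\Sigma\cap B_r.
\end{equation}
Let $A=A(0,r)$. By \eqref{B1} and Lemma \ref{Uniq},
\begin{equation}\label{Neg}
|A^-|=(1+o(1))\,\omega(r),\qquad|A-A_0|\le C\omega(r).
\end{equation}
In particular $A\to A_0$ and $A$ has a negative eigenvalue, so $k\ge1$.

By \eqref{Neg}, the first inequality in \eqref{Alt} fails for small $r$, and so the second one holds. Since $E(0,r)\ge c\,\omega(r)$ by \eqref{B3}, we get
$$\lambda_2(A_0)\ge\lambda_2(A)-C\omega(r)\ge(c/\delta-C)\,\omega(r)>0.$$
Thus $k\le d-2$.

Now let $y=rz\in\Sigma\cap B_r$. As $u_{y,r}=u_{0,r}(\cdot+z)$, \eqref{Near} shows that the polynomial $p_A(\cdot+z)-p_{A(y,r)}$ is $o(\omega(r))$ in $L^1(B_1)$. The same is then true of its gradient at the origin, that is,
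$$|Az|=o(\omega(r)).$$
On the other hand, by \eqref{Neg}, the $d-k$ largest eigenvalues of $A$ stay away from $0$, and the smallest one is at most $-\omega(r)/2$. Let $V_r$ be the span of the remaining $k-1$ vectors in an orthonormal eigenbasis. Then $|Az|\ge\frac12\omega(r)\operatorname{dist}(z,V_r)$, and \eqref{Flat} follows.

\medskip
\textit{Step 4: The size of $\Sigma_a^k$.}

By Step 3, $\Sigma_a^0$ and $\Sigma_a^{d-1}$ are empty. For $k=1$, \eqref{Flat} gives $\Sigma\cap B_r\subset B_{r/2}$ for all small $r$, so the points of $\Sigma^1_a$ are isolated in $\Sigma$.

The dimension bound is the usual consequence of \eqref{Flat}. Fix $\mu>k-1$ and a small dyadic number $\rho$. Let $S_i$ be the set of $x\in\Sigma_a^k\cap B_1$ such that, for every $r\le2^{-i}$, the set $\Sigma\cap B_r(x)$ is within distance $\rho r$ of some $(k-1)$-plane. By \eqref{Flat}, the sets $S_i$ cover $\Sigma^k_a\cap B_1$. If $x\in S_i$ and $r\le2^{-i}$, then $S_i\cap B_r(x)$ is covered by $C(d)\rho^{1-k}$ balls of radius $\rho r$ centered on $S_i$. Choose $\rho$ so that $C(d)\rho^{\mu+1-k}\le\frac12$. Starting from a finite cover of $S_i$, each such refinement at least halves the sum of the $\mu$-th powers of the radii. Hence $\mathcal H^\mu(S_i)=0$ for all $i$, and $\Sigma_a^k$ has dimension at most $k-1$. \qed

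\begin{thebibliography}{SY2}

\bibitem[ACS]{ACS} I. Athanasopoulos, L. Caffarelli, S. Salsa, \textit{The structure of the free boundary for lower dimensional obstacle problems}, Amer. J. Math. 130 (2008), 485--498.

\bibitem[C1]{C1} L. Caffarelli, \textit{The regularity of free boundaries in higher dimensions}, Acta Math. 139 (1977), 155--184.

\bibitem[C2]{C2} L. Caffarelli, \textit{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998), 383--402.

\bibitem[CC]{CC} L. Caffarelli, X. Cabr\'e, \textit{Fully nonlinear elliptic equations}, AMS Colloquium Publications 43, 1995.

\bibitem[CSV]{CSV} M. Colombo, L. Spolaor, B. Velichkov, \textit{A logarithmic epiperimetric inequality for the obstacle problem}, Geom. Funct. Anal. 28 (2018), 1029--1061.

\bibitem[FSe]{FSe} A. Figalli, J. Serra, \textit{On the fine structure of the free boundary for the classical obstacle problem}, Invent. Math. 215 (2019), 311--366.

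\bibitem[FoS]{FoS} M. Focardi, E. Spadaro, \textit{On the measure and the structure of the free boundary of the lower dimensional obstacle problem}, Arch. Ration. Mech. Anal. 230 (2018), 125--184.

\bibitem[FrS]{FrS} F. Franceschini, O. Savin, \textit{A note on the frequency gaps between integers in the thin obstacle problem}, arXiv:2412.13425.

\bibitem[GP]{GP} N. Garofalo, A. Petrosyan, \textit{Some new monotonicity formulas and the singular set in the lower dimensional obstacle problem}, Invent. Math. 177 (2009), 415--461.

\bibitem[GT]{GT} D. Gilbarg, N. Trudinger, \textit{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[L]{L} K.-A. Lee, \textit{Obstacle problems for the fully nonlinear elliptic operators}, Ph.D. thesis, New York University, 1998.

\bibitem[PSU]{PSU} A. Petrosyan, H. Shahgholian, N. Uraltseva, \textit{Regularity of free boundaries in obstacle-type problems}, Graduate Studies in Mathematics 136, AMS, 2012.

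\bibitem[SY1]{SY1} O. Savin, H. Yu, \textit{Regularity of the singular set in the fully nonlinear obstacle problem}, J. Eur. Math. Soc. 25 (2023), 571--610.

\bibitem[SY2]{SY2} O. Savin, H. Yu, \textit{On the fine regularity of the singular set in the nonlinear obstacle problem}, arXiv:2101.11759.

\bibitem[Se]{Se} J. Serra, \textit{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015), 615--629.

\bibitem[Si]{Si} L. Simon, \textit{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem[St]{St} E. Stein, \textit{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[W]{W} G. Weiss, \textit{A homogeneity improvement approach to the obstacle problem}, Invent. Math. 138 (1999), 23--50.

\end{thebibliography}

\end{document}
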